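# Charmless decays of the spin-2 partner of X(3872) from short-distance $c\bar c$ annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charmless decays of the $D^*\bar D^*$ molecule $X_2$ have so far been estimated with charmed-meson loops. Those estimates vary by a factor of 14 with a cutoff and also depend on a free neutral–charged mixing angle. We calculate the decays from $c\bar c$ annihilation instead and remove both parameters. Heavy quark spin symmetry bounds the isoscalar charmless width of the $X_2$ by a known multiple of that of the $X(3872)$, for every mixing angle. At leading order in $\alpha_s$, $\Lambda_{\rm QCD}/m_c$ and $1/N_c$, we obtain all helicity amplitudes of $X_2\to VV$, $PP$ and $VP$ in terms of semileptonic $D$-meson form factors ($V$ and $P$ denote light vector and pseudoscalar mesons). For a pole at the Belle mass and width, the BESIII limit on $X(3872)\to K^*\bar K$ then gives $\Gamma(\rho\rho)\lesssim14$ keV and $\Gamma(\pi\pi)\lesssim0.7$ keV. The loop values are 60–830 keV and 14–190 keV. We also predict the polarizations and derive relations among the widths that need no form-factor input.

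## I. Introduction

The $X(3872)$, discovered in 2003 [1], lies at the $D^0\bar D^{*0}$ threshold and is widely described as a hadronic molecule [2]. Heavy quark spin symmetry (HQSS) then suggests a $D^*\bar D^*$ partner $X_2$ with $J^{PC}=2^{++}$ [3]. Belle has reported an unconfirmed candidate with mass $4014.3\pm4.0\pm1.5$ MeV and width $4\pm11\pm6$ MeV [4]. The open-charm, radiative and hidden-charm decays of the $X_2$ were studied in Refs. [5–7].

Cai, Jia, Li, Liu and Xie [8] calculated fifteen charmless modes $X_2\to VV,PP$ from triangle loops. Related studies treat the $X(3872)$ [9] and its spin-0 partner [10]. The widths in Ref. [8] depend on a cutoff parameter $\alpha$ and on an angle $\theta$ between the neutral and charged components. Two later results offer a way to constrain them: a precise determination of the $X(3872)$ pole [11], and a BESIII limit on $X(3872)\to K^*\bar K$ [12].

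Several of the tools needed are known.

- Factorization of short-distance molecular decays is due to Braaten and Kusunoki [13]. The two-channel description follows Refs. [14,15].
- HQSS relations among inclusive widths were found for bottomonium molecules in Ref. [16].
- Color-octet annihilation [17] was applied to exclusive charmonium decays in Ref. [18]. Closest to the present work, Kivel [19] related the octet amplitudes of different $\chi_{cJ}$ by HQSS. Those amplitudes remain unknown parameters.

In this work we observe that, for a molecule, the octet amplitude can be calculated. The light quarks of the two charmed mesons act as spectators. Large-$N_c$ factorization, familiar from weak decays [20], then reduces the amplitude to two heavy-to-light form factors [21]. The coupling $\alpha_s$ and the wave function at the origin cancel against the inclusive width, and $X(3872)$ data limit the normalization.

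Section II contains the derivations. Section III evaluates the formulas and compares them with Ref. [8], and Sec. IV summarizes.

## II. Theoretical Framework

We write $X_1\equiv X(3872)$ and use three approximations.

**(A)** The $X_1$ and $X_2$ are pure $S$-wave molecules, as assumed for the $X_2$ in Ref. [8]. We work at leading order in HQSS breaking and in the range of the force. Isospin is broken only by the thresholds.

**(B)** Annihilation is treated at lowest order in $\alpha_s(2m_c)$ and $\Lambda_{\rm QCD}/m_c$. Form factors count as $O(\alpha_s^0)$, as in Ref. [22], so additional hard or hard-collinear gluons are corrections.

**(C)** Hadronic matrix elements are taken at leading order in $1/N_c$.

We indicate which of these each result needs.

### A. Molecular couplings and effective Lagrangian

In both states the $c\bar c$ pair has spin $s_H=1$ and the light degrees of freedom have spin $s_\ell=1$ [16,23]. Outside the range of the force, the reduced radial functions of the neutral and charged channels, $i=n,c$, are

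$$
u_i(r)=g_ie^{-\kappa_ir},\qquad \kappa_i=\sqrt{2\mu\,(M_i-M+i\Gamma/2)},\qquad \sum_i\frac{|g_i|^2}{2\,{\rm Re}\,\kappa_i}=1 .
\tag{1}
$$

Here $M_i$ are the thresholds, $\mu$ is the reduced mass, and $M-i\Gamma/2$ is the pole. We take the pole on the sheet ${\rm Re}\,\kappa_i>0$. This includes an absorptive pole above the neutral threshold.

Define the isospin components $g_{0,1}=(g_n\pm g_c)/\sqrt2$. The force imposes the boundary conditions $u_I'(0)=-\gamma_Iu_I(0)$, with complex $\gamma_I$ and $I=0,1$. Multiply these by $g_I^*$, add them, and take the imaginary part. Since $2\,{\rm Re}\,\kappa_i\,{\rm Im}\,\kappa_i=\mu\Gamma$, we obtain

$$
\Gamma=\frac1\mu\sum_I|g_I|^2\,{\rm Im}\,\gamma_I .
\tag{2}
$$

Each open channel contributes a non-negative term to ${\rm Im}\,\gamma_I$. The partial widths defined with the normalization (1) therefore add up to the pole width, even when open-charm decays dominate. A finite $D^*$ width is included through ${\rm Im}\,M_i$ and adds a positive term to Eq. (2).

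The isovector boundary condition reads $2\gamma_1g_1=(\kappa_n+\kappa_c)g_1-(\kappa_c-\kappa_n)g_0$. Together with Eq. (1), it gives

$$
\epsilon\equiv\frac{g_1}{g_0}=\frac{\kappa_c-\kappa_n}{\kappa_c+\kappa_n-2\gamma_1},\qquad
C\equiv|g_0|^2=4\left[\frac{|1+\epsilon|^2}{{\rm Re}\,\kappa_n}+\frac{|1-\epsilon|^2}{{\rm Re}\,\kappa_c}\right]^{-1}.
\tag{3}
$$

The angle of Ref. [8] is given by $\tan^2\theta=|1-\epsilon|^2\,{\rm Re}\,\kappa_n/(|1+\epsilon|^2\,{\rm Re}\,\kappa_c)$. HQSS makes $\gamma_1$ common to $X_1$ and $X_2$ [15], which fixes $\theta$.

Two inequalities follow. First, applying the Cauchy–Schwarz inequality to $2=(1+\epsilon)+(1-\epsilon)$ gives

$$
C\le{\rm Re}\,(\kappa_n+\kappa_c)\qquad\text{for every }\epsilon .
\tag{4}
$$

Equality holds at $(1+\epsilon)/(1-\epsilon)={\rm Re}\,\kappa_n/{\rm Re}\,\kappa_c$.

Second, put $\bar\kappa=(\kappa_n+\kappa_c)/2$ and $k_0^2=\mu(M_c-M_n)/2$. Then $\kappa_n=\bar\kappa-k_0^2/\bar\kappa$, so ${\rm Re}\,\kappa_n>0$ implies $|\bar\kappa|>k_0$. If ${\rm Re}\,\gamma_1<0$, then for any mass and width

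$$
|\epsilon|=\frac{k_0^2}{|\bar\kappa|\,|\bar\kappa-\gamma_1|}<\frac{k_0}{|{\rm Re}\,\gamma_1|}.
\tag{5}
$$

Under (A), the interior wave function of given isospin is independent of $J$ and of the binding energy, up to normalization. Its value at the origin is therefore

$$
\psi_I(0)=\lambda_I\,g_I ,
\tag{6}
$$

with unknown constants $\lambda_I$ that are the same for $X_1$ and $X_2$.

Under (B), the spin-triplet pair annihilates through one gluon. The tree amplitude into two on-shell gluons vanishes for this state. Up to an overall sign, the effective Lagrangian is

$$
\mathcal L=G\sum_{q=u,d,s}(\chi^\dagger\sigma^iT^A\psi)(\bar q\gamma^iT^Aq)+{\rm H.c.},\qquad G=\frac{\pi\alpha_s}{m_c^2},
\tag{7}
$$

where the Pauli fields $\psi$ and $\chi^\dagger$ annihilate $c$ and $\bar c$.

Let the light quark have energy $E$ and direction $\mathbf n$, and quantize all spins along $\mathbf n$. The spinor product is $\bar u\gamma^iv=2E\,\xi^\dagger\sigma_\perp^i\eta$. Each Pauli bilinear gives $\sqrt2$ times the polarization vector of a triplet pair. The color factor is $\frac12(1-P_1)$, where $P_1$ projects on the singlet. With nonrelativistically normalized heavy quarks,

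$$
\mathcal M(c\bar c\to q\bar q)=2GE\,(1-P_1)\,\Pi,\qquad
\Pi=|\!\uparrow\uparrow\rangle\langle\uparrow\uparrow\!|+|\!\downarrow\downarrow\rangle\langle\downarrow\downarrow\!| .
\tag{8}
$$

Thus the light pair inherits the spins of the heavy pair, and only the projections $m_H=\pm1$ annihilate.

### B. Inclusive widths and a helicity relation

At leading power and to all orders in $\alpha_s$, the width into light hadrons (LH) is the expectation value of the dimension-six operators of nonrelativistic QCD [17]. These operators are isoscalars and act at zero $c\bar c$ separation. They commute with the total heavy spin and with the total angular momentum, and hence with the light spin.

The nine states with $s_H=s_\ell=1$ form an irreducible representation of the two spin groups. By Schur's lemma, the operators are multiples of the identity on them. Using Eq. (6),

$$
\Gamma_J^{\rm LH}=\Gamma_J^{(0)}+\Gamma_J^{(1)},\qquad
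\Gamma_2^{(I)}=R_I\,\Gamma_1^{(I)},\qquad
R_I=\frac{|g_I(X_2)|^2}{|g_I(X_1)|^2}.
\tag{9}
$$

Let $C_J$ denote the value of $C$ for $X_J$, so that $R_0=C_2/C_1$. Put $R=\max(R_0,R_1)$. Equations (4) and (9) give

$$
\Gamma_2^{\rm LH}\le R\,\Gamma_1^{\rm LH},\qquad
\Gamma_2^{(0)}\le\frac{{\rm Re}\,(\kappa_n+\kappa_c)_{X_2}}{C_1}\,\Gamma_1^{\rm LH}.
\tag{10}
$$

These need only (A). The second inequality holds for every $\theta$, so it does not rely on HQSS for $\gamma_1$.

Now add (B), and consider a two-meson state with angular momentum $\lambda=\pm1$ along the decay axis. By Eq. (8), it is reached only from $m_H=\lambda$, $m_\ell=0$. The Clebsch–Gordan coefficient of this configuration has modulus $1/\sqrt2$ for both $J=1$ and $J=2$. After averaging over initial polarizations, for each isospin $I$,

$$
\Gamma(X_2\to f_I,|\lambda|=1)=\tfrac35R_I\,\Gamma(X_1\to f_I,|\lambda|=1).
\tag{11}
$$

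This is the molecular counterpart of the relations in Ref. [19]. Parity forbids $\lambda=0$ in $X_2\to VP$, and the two isospins do not interfere in a sum over charge states. Hence, for any $N_c$,

$$
\Gamma(X_2\to K^*\bar K)\le\tfrac35R\,\Gamma(X_1\to K^*\bar K).
\tag{12}
$$

Kaon modes without charge labels are summed over charges and charge conjugates.

To normalize the exclusive rates we also need the inclusive width explicitly. For two color-singlet mesons, $\langle1-P_1\rangle=1-1/N_c^2\to1$. The spin average of $\Pi$ is $2/3$, the phase space is $1/(8\pi)$, and three flavors contribute. Therefore

$$
\Gamma_J^{(I)}=3\cdot\frac23\cdot\frac{(2GE)^2}{8\pi}\,|\psi_I(0)|^2=\frac{\pi\alpha_s^2}{m_c^2}\,|\psi_I(0)|^2 .
\tag{13}
$$

We used $E=m_c$, which equals $M/2$ at leading power. The result agrees with the octet coefficient of Ref. [17].

### C. Transition amplitudes of $X_2\to VV$, $PP$ and $VP$

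Under (C), the term $P_1$ in Eq. (8) drops out. The operator becomes $G\sum_{s=\uparrow,\downarrow}j_s\bar j_s$. The color-singlet current $j_s$ turns a static $c$ of spin $s$ into a quark of the same spin moving along $\mathbf n$. Its free matrix element is $\sqrt{2E}$. The current $\bar j_s$ does the same for the antiquarks along $-\mathbf n$.

The matrix element of this product factorizes. Gluon exchange between the two singlet currents is of relative order $1/N_c^2$. Annihilation of the spectators needs an extra quark loop and is of relative order $1/N_c$. Neither current can connect a charmed meson to the vacuum, because each creates an energetic parton. Each current therefore converts one charmed meson into one light meson, and locality supplies the factor $\psi(0)$.

Label the $(D,D^*)$ doublet by $(s_c\,s_{\rm spectator})$. By HQSS, the current only passes $s_c$ to the fast quark. Its matrix element is thus $\sqrt{2E}\,\delta_{ss_c}$ times a map $Z$ from the two spins to the meson states. Rotations about $\mathbf n$ and reflection in a plane containing $\mathbf n$ leave three constants:

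$$
\begin{aligned}
Z(\uparrow\uparrow)&=z_TV_+, & Z(\uparrow\downarrow)&=(z_LV_0+z_PP)/\sqrt2,\\
Z(\downarrow\downarrow)&=z_TV_-, & Z(\downarrow\uparrow)&=(z_LV_0-z_PP)/\sqrt2 .
\end{aligned}
\tag{14}
$$

The subscript of $V$ is its spin along $\mathbf n$. Charge conjugation gives the same constants for $\bar j_s$.

These constants are semileptonic form factors. Between a static and a fast quark, $\bar q\gamma^0c$ and $\bar q\gamma^i\gamma_5c$ act on the spin as $\sqrt E$ and $\sqrt E\,\sigma^i$. On the spin-singlet $D$ they therefore give $\sqrt E\,z_P$, $\sqrt E\,z_T$ and $\sqrt E\,z_L$.

In the large-energy parametrization of Ref. [21], the same matrix elements are $2E\zeta_X$ for a relativistically normalized $D$. Dividing by $\sqrt{2m_D}$ and comparing, we find at leading power

$$
w_X\equiv|z_X|^2=\frac{2E}{m_D}\,\zeta_X^2,\qquad
\zeta_P=f_+,\quad \zeta_T=\frac{m_D\,V(q^2)}{m_D+m_V},\quad \zeta_L=A_0 .
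\tag{15}
$$

For a light meson of mass $m$, the form factors are evaluated at $q^2=m_D^2+m^2-2m_DE$.

Next we couple $s_H=1$ and $s_\ell=1$ to $|J,\lambda\rangle$ and keep $m_H=\pm1$. Writing the charmed meson first and the anticharmed meson second,

$$
\begin{aligned}
\Pi|2,2\rangle&=(\uparrow\uparrow)(\uparrow\uparrow),\\
\Pi|2,1\rangle=\Pi|1,1\rangle&=\tfrac12\big[(\uparrow\uparrow)(\uparrow\downarrow)+(\uparrow\downarrow)(\uparrow\uparrow)\big],\\
\Pi|2,0\rangle&=\tfrac1{\sqrt6}\big[(\uparrow\downarrow)(\uparrow\downarrow)+(\downarrow\uparrow)(\downarrow\uparrow)\big],\\
\Pi|1,0\rangle&=\tfrac1{\sqrt2}\big[(\uparrow\downarrow)(\uparrow\downarrow)-(\downarrow\uparrow)(\downarrow\uparrow)\big].
\end{aligned}
\tag{16}
$$

Applying Eq. (14) gives the helicity amplitudes $h_{J\lambda}=(Z\otimes Z)\,\Pi|J,\lambda\rangle$:

$$
\begin{aligned}
h_{22}&=z_T^2\,V_+V_+,\\
h_{21}=h_{11}&=\frac{z_T}{2\sqrt2}\big[V_+(z_LV_0+z_PP)+(z_LV_0+z_PP)V_+\big],\\
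h_{20}&=\frac{z_L^2\,V_0V_0+z_P^2\,PP}{\sqrt6},\qquad
h_{10}=\frac{z_Lz_P}{\sqrt2}\,(V_0P+PV_0).
\end{aligned}
\tag{17}
$$

Negative $\lambda$ follows by reflection.

For the flavor dependence, let $\mathsf M_a$ be the orthonormal nonet matrix of meson $a$. The spectators are described by $\Psi={\rm diag}(\psi_n(0),\psi_c(0),0)$. Meson $a$ can contain either the fast quark or the fast antiquark, and the two terms are related by charge conjugation. This transposes the flavor matrices and supplies a sign $\eta_a\eta_b$, with $\eta_P=1$ and $\eta_V=-1$. For $a$ along $\mathbf n$ and $b$ along $-\mathbf n$,

$$
\mathcal M_{J\lambda}(ab)=2GE\,\langle ab|h_{J\lambda}\rangle\,T_{ab},\qquad
T_{ab}={\rm Tr}\big[\Psi(\mathsf M_a\mathsf M_b+\eta_a\eta_b\,\mathsf M_b\mathsf M_a)\big].
\tag{18}
$$

We square this, integrate over phase space, and divide by Eq. (13). The factor $(2GE)^2|\psi_0(0)|^2/(8\pi)$ cancels, leaving our main result:

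$$
\boxed{\ \frac{\Gamma(X_J\to ab)}{\Gamma_J^{(0)}}=\frac13\,F_{ab}\,S^{(J)}_{ab}\ },\qquad
F_{ab}=\frac{|T_{ab}|^2}{(1+\delta_{ab})\,|\psi_0(0)|^2}.
\tag{19}
$$

The spin factors $S^{(J)}_{ab}=\frac{3}{2(2J+1)}\sum_{\lambda,\,\rm pol}|\langle ab|h_{J\lambda}\rangle|^2$ are

$$
\begin{aligned}
S^{(2)}_{VV}&=\frac{12w_T^2+3w_Tw_L+w_L^2}{20}, & S^{(2)}_{PP}&=\frac{w_P^2}{20}, & S^{(2)}_{VP}&=\frac{3w_Tw_P}{40},\\
S^{(1)}_{VV}&=\frac{w_Tw_L}{4}, & S^{(1)}_{PP}&=0, & S^{(1)}_{VP}&=\frac{w_P(w_T+2w_L)}{8}.
\end{aligned}
\tag{20}
$$

As a check, setting all $w_X=1$ gives $S_{VV}+S_{PP}+2S_{VP}=1$ for both spins, as completeness requires. Equation (11) is also reproduced.

The flavor factors are listed in Table II. There we set $\lambda_1=\lambda_0$, so that $\psi_{n,c}(0)=\psi_0(0)(1\pm\epsilon)/\sqrt2$. This additional assumption affects only the entries containing $\epsilon$.

Three consequences need no form-factor values. The three terms of $S^{(2)}_{VV}$ belong to $|\lambda|=2,1,0$. The corresponding polarization fractions $f_{|\lambda|}$ therefore obey

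$$
f_1^2=\tfrac34f_0f_2 .
\tag{21}
$$

For kaons, summing over charges replaces $\Gamma_J^{(0)}$ by $\Gamma_J^{\rm LH}$. In units of $\Gamma_2^{\rm LH}/60$, the $X_2$ widths into $K\bar K$, $K^*\bar K$ and $K^*\bar K^*$ are $w_P^2$, $3w_Tw_P$ and $12w_T^2+3w_Tw_L+w_L^2$. Hence

$$
\Gamma(X_2\to K^*\bar K)^2=\tfrac34f_2\,\Gamma(X_2\to K\bar K)\,\Gamma(X_2\to K^*\bar K^*).
\tag{22}
$$

Finally, $\Gamma(X_1\to K^*\bar K)=\Gamma_1^{\rm LH}\,w_P(w_T+2w_L)/12$. For non-negative $w_X$ we have $12w_T^2+3w_Tw_L+w_L^2\le12(w_T+2w_L)^2$. Combining this with Eq. (10) gives

$$
\Gamma(X_2\to K\bar K)\,\Gamma(X_2\to K^*\bar K^*)\le\frac{12}{25}\big[R\,\Gamma(X_1\to K^*\bar K)\big]^2 .
\tag{23}
$$

## III. Numerical Results and Discussions

All numbers below follow by substituting central values into the formulas above.

**The $X(3872)$.** Reference [11] places the pole at $(-160^{+57}_{-74}-125^{+23}_{-38}\,i)$ keV relative to the neutral threshold. It finds a $J/\psi\rho$ to $J/\psi\omega$ coupling ratio of $0.26(2)$, which we identify with $\epsilon$ as in Ref. [15]. We use $\mu=968$ MeV, $M_c-M_n=8.23$ MeV and $\Gamma_{D^{*0}}=55$ keV. Neglecting small imaginary parts in Eq. (3), we obtain

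$$
{\rm Re}\,\kappa_n=18.3\ {\rm MeV},\quad {\rm Re}\,\kappa_c=127\ {\rm MeV},\quad C_1=43.9\ {\rm MeV},\quad \gamma_1=-137\ {\rm MeV}.
\tag{24}
$$

Any other phase of $\epsilon$ would increase $C_1$ and strengthen the second bound in Eq. (10).

The pole width gives $\Gamma_1^{\rm LH}\le250$ keV. The same analysis finds branching fractions of 5% for $J/\psi\pi^+\pi^-$, 16% for $J/\psi\pi^+\pi^-\pi^0$, and 16% for all other modes without open charm. We use only their ratios and let these modes saturate the pole width. This gives $\Gamma_1^{\rm LH}\lesssim108$ keV and $\Gamma(J/\psi\pi^+\pi^-)\lesssim34$ keV.

BESIII finds $\mathcal B(K^*\bar K)/\mathcal B(J/\psi\pi^+\pi^-)<0.10$ at 90% confidence level [12]. Hence

$$
\Gamma(X_1\to K^*\bar K)\lesssim3.4\ {\rm keV}.
\tag{25}
$$

**The $X_2$.** We use $\mu=1004$ MeV, thresholds of 4013.70 and 4020.52 MeV, and $\gamma_1$ from Eq. (24). Table I shows the results for four poles. The third row, with the Belle central values, is our reference point. Equation (5) gives $|\epsilon|<0.43$ for any pole on this sheet. The purely neutral case $\theta=0$, which has $\epsilon=1$, is therefore incompatible with HQSS.

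**Table I.** Couplings of the $X_2$. Poles and momenta are in MeV. The last column is the maximum of $R_0$ over all mixing angles. In every row, $R=R_0$.

| Pole | $\kappa_n$ | $\kappa_c$ | $\lvert\epsilon\rvert$ | $\theta$ | $R_0$ | $R_0^{\max}$ |
|---|---|---|---|---|---|---|
| 4009 | 97.2 | 152.1 | 0.10 | 33° | 5.1 | 5.7 |
| 4012 | 58.4 | 130.8 | 0.16 | 26° | 3.2 | 4.3 |
| $4014.3-2i$ | $38.7+52.0i$ | $113.2+17.7i$ | 0.19 | 23° | 2.2 | 3.5 |
| $4018-2i$ | $21.1+95.3i$ | $75.9+26.5i$ | 0.23 | 24° | 1.3 | 2.2 |

At the reference point, $\epsilon=0.158-0.106i$. The $X(3872)$ pole width alone then limits the entire charmless width of the $X_2$ to 0.55 MeV. The branching fractions of Ref. [11] lower this to 0.24 MeV. Equation (12) gives $\Gamma(X_2\to K^*\bar K)\lesssim4.5$ keV.

**Form factors.** We take $E=2.007$ GeV and $m_D=1.865$ GeV, and continue the measured form factors to spacelike $q^2$ with single poles. The inputs are:

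- $D\to\pi,K$ [24]: $f_+(0)=0.64$ and $0.74$, with pole masses 1.911 and 1.921 GeV.
- $D\to\rho$ [25]: $(V,A_1,A_2)(0)=(0.84,\,0.56,\,0.47)$, with a vector pole at 2.01 GeV.
- $D\to K^*$ [26]: $A_1(0)=0.62$, $V(0)/A_1(0)=1.46$ and $A_2(0)/A_1(0)=0.80$, with a vector pole at 2.0 GeV.

For $A_0$ we use $2m_VA_0(0)=(m_D+m_V)A_1(0)-(m_D-m_V)A_2(0)$ and assume poles at the $D$ and $D_s$ masses. Equation (15) gives

$$
(w_P,w_T,w_L)=(0.20,\,0.22,\,0.21)\ \text{for }\pi,\rho;\qquad (0.29,\,0.25,\,0.30)\ \text{for }K,K^*.
\tag{26}
$$

The first set is also used for the $\omega$ and for the nonstrange components of the $\eta$ and $\eta'$.

Equation (19) then predicts $\Gamma(X_1\to K^*\bar K)=0.0205\,\Gamma_1^{\rm LH}$. With the branching fractions of Ref. [11], the ratio measured by BESIII should be at most about 0.07. This is consistent with the present limit and not far below it.

Conversely, Eq. (25) implies $\Gamma_1^{\rm LH}\lesssim165$ keV and $\Gamma_2^{(0)}\lesssim0.36$ MeV. We use this normalization in Table II, because a common rescaling of the form factors cancels from the resulting limits.

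**Table II.** Charmless decays at the reference pole. Here $c_\phi=0.813$ and $s_\phi=0.583$ are the nonstrange components of the $\eta$ and $\eta'$ for the mixing angle $-19.1^\circ$. The last column gives the results of Ref. [8] for $\theta=\pi/6$ and $\alpha=0.6$–$1.2$, converted with their total width of 4 MeV.

| Mode | $F$ | $10^3\,\Gamma/\Gamma_2^{(0)}$ | Limit (keV) | Ref. [8] (keV) |
|---|---|---|---|---|
| $\rho^+\rho^-$ | 2 | 25 | 9.2 | 40–550 |
| $\rho^0\rho^0$, $\omega\omega$ (each) | 1 | 13 | 4.6 | 20–280 |
| $\rho^0\omega$ | $2\lvert\epsilon\rvert^2$ | 0.92 | 0.33 | 0.07–1.0 |
| $K^{*+}K^{*-}$ | $\lvert1+\epsilon\rvert^2/2$ | 12 | 4.4 | 10–140 |
| $K^{*0}\bar K^{*0}$ | $\lvert1-\epsilon\rvert^2/2$ | 6.4 | 2.3 | 8.8–120 |
| $\pi^+\pi^-$ | 2 | 1.3 | 0.48 | 9.2–130 |
| $\pi^0\pi^0$ | 1 | 0.67 | 0.24 | 4.4–64 |
| $\eta\eta$ | $c_\phi^4$ | 0.29 | 0.11 | 1.9–26 |
| $\eta\eta'$ | $2c_\phi^2s_\phi^2$ | 0.30 | 0.11 | 1.9–26 |
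| $\eta'\eta'$ | $s_\phi^4$ | 0.077 | 0.028 | 0.44–6.1 |
| $\pi^0\eta$ | $2c_\phi^2\lvert\epsilon\rvert^2$ | 0.032 | 0.012 | 0.01–0.14 |
| $\pi^0\eta'$ | $2s_\phi^2\lvert\epsilon\rvert^2$ | 0.016 | 0.006 | 0.006–0.075 |
| $K^+K^-$ | $\lvert1+\epsilon\rvert^2/2$ | 0.95 | 0.34 | 2.2–31 |
| $K^0\bar K^0$ | $\lvert1-\epsilon\rvert^2/2$ | 0.50 | 0.18 | 2.0–27 |
| $K^{*+}K^-$ + c.c. | $\lvert1+\epsilon\rvert^2$ | 2.4 | 0.89 | – |
| $K^{*0}\bar K^0$ + c.c. | $\lvert1-\epsilon\rvert^2$ | 1.3 | 0.47 | – |
| $\rho^+\pi^-$ + c.c. | $4\lvert\epsilon\rvert^2$ | 0.16 | 0.06 | – |

The listed modes make up about 8% of the charmless width. For other poles, the limits on isoscalar modes scale as $R_0/2.2$.

For an indication of the actual size, we use the Born–Oppenheimer radial wave function of Ref. [27], for which $4\pi|\psi(0)|^2=5.78\times10^{-3}\ {\rm GeV}^3$. With $\alpha_s=0.25$ and $m_c=1.4$ GeV, Eq. (13) gives $\Gamma_1^{\rm LH}\simeq46$ keV. This model value would put the widths at roughly 30% of the tabulated limits.

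**Comparison with the loop calculation.** The couplings of Ref. [8] correspond to $\kappa_n=34.7$ MeV and $\kappa_c=111.8$ MeV. At $\theta=\pi/6$ they give $R=2.46$. We can test those predictions with their own couplings in two ways.

1. The fifteen widths add up to 0.12–1.67 MeV. Equation (10), which needs only (A), allows 0.61 MeV for all charmless modes together. With the branching fractions of Ref. [11], it allows 0.27 MeV. The upper part of the cutoff range therefore fails even this inclusive test.
2. The geometric mean of the $K\bar K$ and $K^*\bar K^*$ widths is 9–120 keV. Equations (23) and (25) allow 5.8 keV, whatever the form factors. The whole range violates this leading-order bound, although at $\alpha=0.6$ the excess is within the expected corrections.

In Table II, the isospin-allowed loop predictions exceed our limits by factors of about 2–60 for $VV$ and 6–270 for $PP$.

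The mechanisms can also be distinguished without an absolute rate. We find $\Gamma(\rho\rho)/\Gamma(\pi\pi)\simeq19$, against 4.3 in Ref. [8]. Our polarization fractions $(f_2,f_1,f_0)$ are $(0.76,0.18,0.06)$ for $\rho\rho$ and $(0.70,0.21,0.08)$ for $K^*\bar K^*$.

**Accuracy.** These are leading-order results, and they are not rigorous inequalities of QCD at the physical charm mass.

- We have not calculated the corrections to (A)–(C). Their natural size suggests an uncertainty of a factor of two to three in the rates.
- The form factors require extrapolation to $q^2\simeq-3$ to $-4\ {\rm GeV}^2$. A modified-pole form with slope parameter 0.3 [24] roughly halves the $PP$ fractions. Equations (10)–(12) and (21)–(23) do not use this extrapolation.
- The quoted errors of the $X(3872)$ pole change the limits by about one third.
- A $\chi_{c2}(2P)$ component of the $X_2$ lies outside (A). It would add a two-gluon amplitude that $X(3872)$ data do not constrain. A large violation of our limits would point to such a component.

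## IV. Summary

We have calculated the charmless decays of a molecular $X_2$ without a hadronic cutoff or a free mixing angle. Spin symmetry bounds the inclusive width in terms of that of the $X(3872)$. At leading order in $\alpha_s$, $\Lambda_{\rm QCD}/m_c$ and $1/N_c$, Eqs. (17)–(20) give the two-body helicity amplitudes and their shares of that width from $D$-meson form factors. They cover the fifteen modes of Ref. [8], the $VP$ modes, and the corresponding $X(3872)$ decays.

For a pole at the Belle central values, existing data imply $\mathcal B(X_2\to\rho\rho)\lesssim3.5\times10^{-3}$ and $\mathcal B(X_2\to\pi\pi)\lesssim2\times10^{-4}$, up to the corrections discussed above. The most promising two-body channels are vector pairs, which should be produced mainly with helicity two. A measurement of $X(3872)\to K^*\bar K$ would turn the limits of Table II into absolute predictions.
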